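\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[A Short Proof of Oscillatory Sparse Bounds]
{A Short Proof of Sparse Bounds for Maximally Truncated
Oscillatory Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krause and Lacey proved a $(1,r)$ sparse bound, with constant $O(\frac1{r-1})$,
for the maximal truncations of a Calder\'on-Zygmund kernel multiplied by
$e^{2\pi iP(x,y)}$, uniformly over real polynomials $P$ of bounded degree.
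We give a short proof of the full theorem. The maximal truncations are
controlled by a telescoping sum, in place of the Rademacher-Menshov theorem,
and there is no induction on the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a Calder\'on-Zygmund kernel on $\R^n$, and $P$ a real polynomial on
$\R^n\times\R^n$. The subject of this note is the oscillatory singular integral
\[
T_Pf(x)=\mathrm{p.v.}\int e(P(x,y))K(x-y)f(y)\,dy,\qquad e(t):=e^{2\pi it}.
\]
One can equally write the integrand as $e(P(x,y))K(y)f(x-y)$, as in \cite{KL},
since passing from $P(x,y)$ to $P(x,x-y)$ preserves the degree. The theory
begins with a result of Ricci and Stein.

\begin{prior}[\cite{RS}]
For $1<p<\infty$, the operators $T_P$ with $\deg P\le d$ are uniformly bounded
on $L^p$.
\end{prior}

Chanillo and Christ \cite{CC} added the uniform weak $L^1$ estimate. Thirty
years later, Krause and Lacey \cite{KL} extended it to the maximal truncations
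\[
T_{P,*}f(x)=\sup_{\epsilon>0}\Bigl|\int_{|x-y|>\epsilon}
e(P(x,y))K(x-y)f(y)\,dy\Bigr|,
\]
by way of a sparse bound.

A family $\mathcal S$ of cubes is \emph{sparse} if its members $S$ contain
pairwise disjoint sets $E_S$ with $|E_S|>\frac14|S|$. Put
$\avg f_{Q,r}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$ and $\avg f_Q=\avg f_{Q,1}$. We write
$\|T:(1,r)\|$ for the best constant $C$ in
\[
|\langle Tf,g\rangle|\le C\sup_{\mathcal S\text{ sparse}}\
\sum_{S\in\mathcal S}|S|\avg f_S\avg g_{S,r},
\]
where $f$ and $g$ are bounded and compactly supported. The case $P=0$ is well
understood, as is the Hardy-Littlewood maximal function $M$.

\begin{prior}\label{t:CZ}
We have $\|T_{0,*}:(1,1)\|<\infty$ and $\|M:(1,1)\|<\infty$.
\end{prior}

The first bound is in \cite{Lacey} and \cite[\S2]{HRT}, and the second is
classical. Our purpose is to give a short proof of the main theorem of \cite{KL}.

\begin{theorem}[Krause and Lacey]\label{t:main}
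For every integer $d$ and every $1<r\le2$,
\[
\sup_{\deg P\le d}\|T_{P,*}:(1,r)\|\lesssim\frac1{r-1},
\]
with an implied constant that depends only on $d$, $n$ and $K$.
\end{theorem}

The weak type and weighted inequalities of \cite{KL} are consequences of this
bound. Apart from Theorem~\ref{t:CZ}, we quote only the van der Corput and
sublevel set estimates for polynomials, which are stated in \S\ref{s:osc}.

There are several related results. Iosevich, Krause and Mousavi \cite{IKM} have
a quick proof of the weak $L^1$ bound for maximal truncations when $n=1$ and the
phase is a polynomial in $x-y$. For rough homogeneous kernels without
oscillation, $(1,r)$ sparse bounds are due to Conde-Alonso, Culiuc, Di Plinio
and Ou \cite{CCDO}. The maximal truncations were treated by Lai \cite{Lai}
(weak type) and Wu \cite{Wu} (sparse bounds), both using the Rademacher-Menshov
theorem. With a polynomial phase and a rough kernel, the corresponding results
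are those of Chen and Ji \cite{CJ} and Chen and Lu \cite{CL}, which use
microlocal decompositions.

\medskip
We keep the outline of \cite{KL}: localize to dyadic grids, stop on the averages
of $f$ and $g$, split $f$ according to a gap $s$ between scales, and obtain decay
in $s$ from a $T^*T$ estimate with an exceptional set. The last two steps go
back to \cite{CC,Christ}. The simplifications are these.

\begin{enumerate}
\item Maximal truncations are handled by the pointwise inequality of
Lemma~\ref{l:max}. It is a discrete form of $|u|^2\le2\int|u||u'|$, familiar
for instance from Gallagher's proof of the large sieve \cite{Gal}. It converts
local $L^2$ bounds for plain sums into an $L^2$ bound for the maximal sum.
This removes the Rademacher-Menshov theorem, and with it the sorting of cubes
into standard and non-standard types, density classes and generations, and the
recursion on sets of large overlap. This is the main point of the note.

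\item The phase enters through one number $\omega(Q)$, the scaled size of its
mixed Hessian near a cube $Q$. Where $\omega\le1$ the operator is a modulation of
$T_0$, up to a maximal function, and where $\omega>1$ there is decay. So $P$ is
never normalized, and there is no induction on the degree. The dividing scale
resembles Shen's critical radius \cite{Shen}. A similar measure of the mixed
phase is used in \cite{CJ}, within the usual induction.

\item The exceptional set in Lemma~\ref{l:osc} is a union of sublevel sets,
each at a height relative to the supremum of its polynomial. A neighborhood of
such a set lies in another one, so the strip lemma of \cite{CC} and the
geometric argument built on it in \cite{KL} are not needed. Sublevel estimates
are also combined with a covering by small cubes in \cite{CJ}.
\end{enumerate}
At the very end we split $g$ by height, as in \cite{Wu}, instead of
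interpolating. No Calder\'on-Zygmund decomposition into good and bad functions
is made, and Theorem A is not used.

\subsection{Notation}
We may assume $d\ge2$, and we fix $P$ with $\deg P\le d$. Implied constants
depend only on $d$, $n$ and $K$. Cubes are half-open and parallel to the axes,
$\ell(Q)$ is the side length of $Q$, and $aQ$ is its concentric dilate.

By a Calder\'on-Zygmund kernel we mean a tempered distribution $K$ with bounded
Fourier transform, which is $C^1$ away from the origin and satisfies
$|K(x)|+|x||\nabla K(x)|\lesssim|x|^{-n}$ there. Take a smooth $\varphi\ge0$,
supported in $\{\frac14\le|x|\le1\}$, with $\sum_{k\in\Z}\varphi(2^{-k}x)=1$ for
$x\ne0$. Set
\[
K_k(x)=K(x)\varphi(2^{-k}x),\qquad
T_kf(x)=\int e(P(x,y))K_k(x-y)f(y)\,dy .
\]
Then $|K_k|+2^k|\nabla K_k|\lesssim2^{-kn}$. If $2^{m-1}\le\epsilon<2^m$, the
kernels of $\sum_{k\ge m}T_k$ and of the truncation at $\epsilon$ differ only
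where $2^{m-2}\le|x-y|\le2^m$. Hence
\begin{equation}\label{e:smooth}
\Bigl|\,T_{P,*}f-\sup_m\Bigl|\sum_{k\ge m}T_kf\Bigr|\,\Bigr|\lesssim Mf .
\end{equation}

The triples $3I$ of the dyadic cubes $I$ are the cubes $2^k(m+[0,3)^n)$, with
$k\in\Z$ and $m\in\Z^n$. Sort them into $3^n$ \emph{grids} according to the
residue of $(-1)^km$ modulo $3$. In a grid, the cubes of one size tile $\R^n$,
and bisecting the sides of a cube gives cubes of the same grid, because
$2m\equiv-m \pmod 3$. So two cubes of a grid are nested or disjoint. (This is the
three lattice theorem of \cite{LN}.) For $Q=3I$ with $\ell(I)=2^k$, define
\[
T_Qf=\one_I\,T_kf,\qquad K_Q(x,y)=\one_I(x)K_k(x-y).
\]
The kernel of $T_Q$ is $e(P(x,y))K_Q(x,y)$, and
\begin{equation}\label{e:size}
|K_Q(x,y)|\lesssim|Q|^{-1}\one_Q(x)\one_Q(y).
\end{equation}
For a family $\I$ of such cubes, put
\[
T_{*,\I}f=\sup_{\epsilon>0}\Bigl|\sum_{Q\in\I:\ \ell(Q)\ge\epsilon}T_Qf\Bigr| .
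\]

\section{Lemmas}

We need one lemma about the phase, and one about maximal sums.

\subsection{Oscillatory Estimates}\label{s:osc}
We use three standard facts. Let $q$ be a real polynomial of degree at most $d$,
and $Q$ a cube. First, by scaling and the equivalence of norms in finite
dimensions,
\begin{equation}\label{e:markov}
\ell(Q)^{|\alpha|}\sup_{3Q}|\partial^\alpha q|\lesssim\sup_Q|q|
\qquad\text{for all multi-indices }\alpha .
\end{equation}
This will be used in both $\R^n$ and $\R^{2n}$. Second, if $q\not\equiv0$, there is the
sublevel set estimate (see \cite[Theorem 8]{CW})
\begin{equation}\label{e:level}
\bigl|\{z\in Q:|q(z)|\le\delta\sup\nolimits_Q|q|\}\bigr|\lesssim\delta^{1/d}|Q|,
\qquad\delta>0.
\end{equation}
Third, write $q(x)=\sum_\alpha\lambda_\alpha(x-z)^\alpha$ with $z\in Q$, and let
$\Omega\subset Q$ be convex and $a\in C^1(\R^n)$. The van der Corput estimate
\cite[Proposition 2.1]{SW}, rescaled, is
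\begin{equation}\label{e:vdc}
\Bigl|\int_\Omega e(q(x))a(x)\,dx\Bigr|\lesssim
|Q|\bigl(\|a\|_\infty+\ell(Q)\|\nabla a\|_\infty\bigr)
\Bigl[\sum_{\alpha\ne0}|\lambda_\alpha|\ell(Q)^{|\alpha|}\Bigr]^{-1/d}.
\end{equation}

The oscillation of the phase on a cube $Q$ is measured by
\[
\omega(Q)=\ell(Q)^2\sup_{x,y\in3Q}|\nabla_x\nabla_yP(x,y)| .
\]
If $J$ meets $Q$ and $\ell(J)\le\frac12\ell(Q)$, then $3J\subset3Q$. Therefore
\begin{equation}\label{e:mono}
\omega(Q)\ge\Bigl(\frac{\ell(Q)}{\ell(J)}\Bigr)^2\omega(J)
\qquad\text{if }J\cap Q\ne\emptyset\text{ and }\ell(J)\le\tfrac12\ell(Q).
\end{equation}
For cubes $J\subset Q$ of one grid, the kernel of $T_J^*T_Q$ is
\[
A_{Q,J}(y,z)=\int e\bigl(P(x,y)-P(x,z)\bigr)K_Q(x,y)\overline{K_J(x,z)}\,dx .
\]
By \eqref{e:size}, we always have $|A_{Q,J}|\lesssim|Q|^{-1}$. The next lemma
improves this off an exceptional set, which does not depend on $J$.

\begin{lemma}\label{l:osc}
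Let $Q$ be a cube of a grid, $y\in Q$, and $s\ge0$. There are sets
$Z,Z^*\subset Q$, with $|Z^*|\lesssim2^{-s/d}|Q|$, such that:
\begin{enumerate}
\item[(a)] Every cube $L\subset Q$ that meets $Z$ and has
$\ell(L)\le2^{-s}\ell(Q)$ is contained in $Z^*$.
\item[(b)] If $J\subset Q$ is in the same grid and $\omega(J)\ge4^s$, then
\[
|A_{Q,J}(y,z)|\lesssim2^{-s/d}|Q|^{-1},\qquad z\in J\setminus Z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $y$ fixed, expand the phase in $x$ about the point $z$:
\[
P(x,y)-P(x,z)=q_0(z)+\Psi(x,z),\qquad
\Psi(x,z)=\sum_{1\le|\alpha|\le d}q_\alpha(z)(x-z)^\alpha .
\]
The $q_\alpha$ and $\Psi$ are real polynomials of degree at most $d$. Put
$m_\alpha=\sup_Q|q_\alpha|$, and
\[
Z=\bigcup_{\alpha\ne0}\{z\in Q:|q_\alpha(z)|<2^{-s}m_\alpha\},\qquad
Z^*=\bigcup_{\alpha\ne0}\{z\in Q:|q_\alpha(z)|<C2^{-s}m_\alpha\}.
\]
Indices with $m_\alpha=0$ contribute nothing. By \eqref{e:markov},
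$|\nabla q_\alpha|\lesssim m_\alpha/\ell(Q)$ on $Q$, so (a) holds for a suitable
constant $C$. The bound on $|Z^*|$ is \eqref{e:level}.

For (b), note that $\nabla_x\nabla_z\Psi(x,z)=-\nabla_x\nabla_zP(x,z)$. Apply
\eqref{e:markov} to $\Psi$ on $J\times J$. For $z\in J\setminus Z$, this gives
\[
4^s\le\omega(J)\lesssim\sup_{J\times J}|\Psi|
\lesssim\sum_{\alpha\ne0}m_\alpha\ell(J)^{|\alpha|}
\le2^s\sum_{\alpha\ne0}|q_\alpha(z)|\ell(J)^{|\alpha|}.
\]
So the last sum is $\gtrsim2^s$. Let $\ell(Q)=3\cdot2^k$ and
$\ell(J)=3\cdot2^j$. The integral defining $A_{Q,J}(y,z)$ is over the convex set
$\frac13Q\cap\frac13J\subset J$, with amplitude
$a(x)=K_k(x-y)\overline{K_j(x-z)}$. As $j\le k$, we have
$\|a\|_\infty+\ell(J)\|\nabla a\|_\infty\lesssim|Q|^{-1}|J|^{-1}$. Now
\eqref{e:vdc}, on the cube $J$, gives (b).
\end{proof}

\subsection{A Maximal Inequality}
The following takes the place of the Rademacher-Menshov theorem. Each term
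$F_Q$ is paired with the sum of the terms \emph{below} it, which is again
supported in $Q$.

\begin{lemma}\label{l:max}
Let $\I$ be a finite family of cubes in one grid. For $Q\in\I$, let $F_Q$ be a
function vanishing outside $Q$, and set $S_Q=\sum_{J\in\I:\,J\subset Q}F_J$.
Then, at every point,
\[
\sup_{\epsilon>0}\Bigl|\sum_{Q\in\I:\ \ell(Q)\ge\epsilon}F_Q\Bigr|^2
\le8\sum_{Q\in\I}|F_Q|\,|S_Q| .
\]
\end{lemma}

\begin{proof}
Let $Q_1\subsetneq\dots\subsetneq Q_N$ be the cubes of $\I$ that contain $x$. Put
$u_0=0$ and $u_i=S_{Q_i}(x)$, so that $u_i-u_{i-1}=F_{Q_i}(x)$. Then
\[
|u_i|^2-|u_{i-1}|^2
=2\operatorname{Re}\bigl(\overline{u_i}\,F_{Q_i}(x)\bigr)-|F_{Q_i}(x)|^2
\le2|F_{Q_i}(x)|\,|S_{Q_i}(x)| .
\]
Summing, $\max_i|u_i|^2\le2\sum_Q|F_Q(x)||S_Q(x)|$. Each truncated sum at $x$
equals $u_N-u_i$ for some $i$, so has modulus at most $2\max_i|u_i|$.
\end{proof}

\section{The Main Lemma}

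Theorem~\ref{t:main} reduces to the following local estimate, which is proved in
the next section.

\begin{lemma}\label{l:main}
Let $1<r\le2$, and let $\I$ be a finite family of cubes in one grid, all
contained in a cube $Q_0\in\I$. Suppose that
\[
\omega(Q)>1,\qquad\avg f_Q\le1,\qquad\avg g_{Q,r}\le1
\qquad\text{for all }Q\in\I .
\]
Then $\langle T_{*,\I}f,|g|\rangle\lesssim\frac1{r-1}|Q_0|$.
\end{lemma}

Let $\mathcal O$ be the family of triples $Q$ of dyadic cubes with $\omega(Q)>1$.
We first dispose of the cubes outside $\mathcal O$.

\begin{lemma}\label{l:flat}
Let $f$ be bounded and compactly supported. There are functions
$h_1,\dots,h_N$, with $N\lesssim1$ and $|h_i|\le|f|$, such that
\[
T_{P,*}f\lesssim T_{*,\mathcal O}f+Mf+\sum_{i=1}^NT_{0,*}h_i .
\]
Moreover, for each $x$ only finitely many $Q\in\mathcal O$ have $T_Qf(x)\ne0$.
\end{lemma}

\begin{proof}
If $\nabla_x\nabla_yP\equiv0$, then $\mathcal O$ is empty and
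$P(x,y)=a(x)+b(y)$, so $T_{P,*}f=T_{0,*}(e(b)f)$. Otherwise, $\omega$ is positive
on every cube. Call a dyadic cube $I$ \emph{flat} if $\omega(3I)\le1$. By
\eqref{e:mono}, $\omega(3I)$ grows by a factor of at least $4$ when $I$ is
replaced by its parent. Hence the maximal flat cubes $W$ partition $\R^n$, and a
dyadic cube is flat exactly when it is contained in one of them.

Suppose that $3W$ meets $3W'$. Then $\ell(W')\ge\frac12\ell(W)$, for otherwise
\eqref{e:mono} would show that the parent of $W'$ is flat. By symmetry,
$\ell(W')\le2\ell(W)$. So each $3W$ meets fewer than $N$ of the others, with $N$
depending only on $n$. Coloring the cubes $W$ one at a time, we divide them into
classes $\mathcal W_1,\dots,\mathcal W_N$, in each of which the triples are
disjoint. With $c_W$ the center of $W$, set
\[
h_i(y)=\sum_{W\in\mathcal W_i}e(P(c_W,y))f(y)\one_{3W}(y).
\]

Fix $x\in W\in\mathcal W_i$, and write $\ell(W)=2^w$ and $c=c_W$. The cubes
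$3I\in\mathcal O$ with $x\in I$ are those with $\ell(I)>2^w$, so
\[
\sup_{m>w}\Bigl|\sum_{k\ge m}T_kf(x)\Bigr|=T_{*,\mathcal O}f(x).
\]
Since $T_kf(x)=0$ for large $k$, the last claim of the lemma also follows.

Now let $k\le w$. If $|x-y|\le2^k$, then $y\in3W$, and since $W$ is flat,
\[
|P(x,y)-P(x,x)-P(c,y)+P(c,x)|
\le|x-c|\,|x-y|\sup_{3W\times3W}|\nabla_x\nabla_yP|\lesssim2^{k-w}.
\]
Consequently,
\[
\bigl|T_kf(x)-e\bigl(P(x,x)-P(c,x)\bigr)\,K_k*h_i(x)\bigr|\lesssim2^{k-w}Mf(x).
\]
The unimodular factor does not depend on $k$. Sum over $k$, and use
\eqref{e:smooth} for the zero phase, to get
\[
\sup_{m\le w}\Bigl|\sum_{k=m}^wT_kf(x)\Bigr|\lesssim T_{0,*}h_i(x)+Mf(x).
\]
The two ranges of $k$, together with \eqref{e:smooth}, prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $g\ge0$. The terms $Mf$ and $T_{0,*}h_i$ in Lemma~\ref{l:flat} are
covered by Theorem~\ref{t:CZ}, because $|h_i|\le|f|$ and
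$\avg g_Q\le\avg g_{Q,r}$. Split $\mathcal O$ among the $3^n$ grids. By Fatou's
lemma, it suffices to bound $\langle T_{*,\I}f,g\rangle$ uniformly over finite
families $\I\subset\mathcal O$ that lie in one grid.

Construct $\mathcal S\subset\I$ as follows. Begin with the maximal cubes of $\I$.
Whenever $S$ has been selected, select also the maximal cubes $Q\in\I$,
$Q\subset S$, for which
\[
\avg f_Q>4\avg f_S\qquad\text{or}\qquad\avg g_{Q,r}>4\avg g_{S,r}.
\]
These have total measure at most $(4^{-1}+4^{-r})|S|\le\frac12|S|$. Taking $E_S$
to be the part of $S$ that they leave uncovered, we see that $\mathcal S$ is
sparse.

Let $\I(S)$ consist of the $Q\in\I$ for which $S$ is the smallest member of
$\mathcal S$ containing $Q$. Such a $Q$ satisfies neither of the two inequalities
above. So Lemma~\ref{l:main} applies to $\I(S)$, with $Q_0=S$ and the functions
$f/(4\avg f_S)$ and $g/(4\avg g_{S,r})$. (If either average vanishes, $\I(S)$
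contributes nothing.) Therefore
\[
\langle T_{*,\I}f,g\rangle\le\sum_{S\in\mathcal S}\langle T_{*,\I(S)}f,g\rangle
\lesssim\frac1{r-1}\sum_{S\in\mathcal S}|S|\avg f_S\avg g_{S,r}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{l:main}}

All cubes in this section belong to $\I$. For $y\in Q_0$, let $L(y)$ be the
smallest cube containing $y$. For integers $s\ge0$, put
\[
f_{Q,s}=f\,\one_{\{y\in Q\,:\ \ell(L(y))=2^{-s}\ell(Q)\}},\qquad
H_s=\sup_{\epsilon>0}\Bigl|\sum_{Q:\ \ell(Q)\ge\epsilon}T_Qf_{Q,s}\Bigr| .
\]
Since $f\one_Q=\sum_sf_{Q,s}$, we have $T_{*,\I}f\le\sum_sH_s$.

Fix $s$, and abbreviate
\[
f_Q=f_{Q,s},\qquad F_Q=T_Qf_Q,\qquad S_Q=\sum_{J\subset Q}F_J .
\]
A point $y$ with $f_Q(y)\ne0$ determines the size of $Q$, and hence $Q$ itself.
So at most one $f_Q$ is nonzero at any point, and
\begin{equation}\label{e:pack}
\sum_{J\subset Q}|f_J|\le|f|\one_Q,\qquad\sum_{J\subset Q}\|f_J\|_1\le|Q| .
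\end{equation}
By \eqref{e:size},
\begin{equation}\label{e:F}
|F_Q|\lesssim|Q|^{-1}\|f_Q\|_1\one_Q .
\end{equation}
Finally, if $f_J(z)\ne0$ for some $z$, then $L(z)\subset J$ has side length
$2^{-s}\ell(J)$. As $\omega(L(z))>1$, it follows from \eqref{e:mono}, or
trivially if $s=0$, that
\begin{equation}\label{e:big}
\omega(J)\ge4^s .
\end{equation}

The first task is an $L^2$ bound without truncations, valid on every cube.

\begin{lemma}\label{l:L2}
For every $R\in\I$, we have $\|S_R\|_2^2\lesssim2^{-s/d}|R|$.
\end{lemma}

\begin{proof}
Fix $Q$ and $y\in Q$, and take $Z$ and $Z^*$ from Lemma~\ref{l:osc}. Consider the
points $z\in Z$ at which $f_J(z)\ne0$ for some $J\subset Q$. For each of them,
$L(z)\subset Q$ has side length at most $2^{-s}\ell(Q)$, so $L(z)\subset Z^*$.
The maximal cubes $L$ among these $L(z)$ are disjoint, and
$\int_L|f|\le|L|$ for each. With \eqref{e:pack}, this gives
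\[
\sum_{J\subset Q}\int_Z|f_J|\le|Z^*|\lesssim2^{-s/d}|Q| .
\]
On $Z$, use the trivial bound $|A_{Q,J}|\lesssim|Q|^{-1}$. Off $Z$, use part (b)
of Lemma~\ref{l:osc}, which \eqref{e:big} permits, and then \eqref{e:pack}. The
result is
\[
\sum_{J\subset Q}\int|A_{Q,J}(y,z)|\,|f_J(z)|\,dz\lesssim2^{-s/d}.
\]
Integrating against $|f_Q(y)|$, we obtain
$\sum_{J\subset Q}|\langle F_Q,F_J\rangle|\lesssim2^{-s/d}\|f_Q\|_1$. Disjoint
cubes give orthogonal terms, so by \eqref{e:pack},
\[
\|S_R\|_2^2\le2\sum_{Q\subset R}\sum_{J\subset Q}|\langle F_Q,F_J\rangle|
\lesssim2^{-s/d}\sum_{Q\subset R}\|f_Q\|_1\le2^{-s/d}|R| .\qedhere
\]
\end{proof}

We turn to the truncations. Lemma~\ref{l:L2} and Cauchy-Schwarz give
$\avg{S_Q}_Q\lesssim2^{-s/(2d)}$ for every $Q$. So by Lemma~\ref{l:max},
\eqref{e:F} and \eqref{e:pack},
\[
\|H_s\|_2^2\le8\sum_Q\int|F_Q|\,|S_Q|
\lesssim\sum_Q\|f_Q\|_1\avg{S_Q}_Q\lesssim2^{-s/(2d)}|Q_0| .
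\]
As $H_s$ vanishes outside $Q_0$, it follows that
\begin{equation}\label{e:H1}
\int H_s\lesssim2^{-s/(4d)}|Q_0| .
\end{equation}
On the other hand, \eqref{e:F}, \eqref{e:pack} and the hypothesis on $g$ give
\begin{equation}\label{e:H2}
\int H_s|g|^r\le\sum_Q\int|F_Q|\,|g|^r
\lesssim\sum_Q\|f_Q\|_1\avg g_{Q,r}^r\le|Q_0| .
\end{equation}

For any $\lambda>0$ we have $|g|\le\lambda+\lambda^{1-r}|g|^r$. Take
$\lambda=2^{s/(8d)}$, and combine \eqref{e:H1} with \eqref{e:H2}:
\[
\int H_s|g|\lesssim\bigl(2^{-s/(8d)}+2^{-(r-1)s/(8d)}\bigr)|Q_0| .
\]
The sum of the right side over $s\ge0$ is $\lesssim\frac1{r-1}|Q_0|$. This proves
Lemma~\ref{l:main}, and with it Theorem~\ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{CW} A. Carbery and J. Wright,
\emph{Distributional and $L^q$ norm inequalities for polynomials over convex
bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

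\bibitem{CC} S. Chanillo and M. Christ,
\emph{Weak $(1,1)$ bounds for oscillatory singular integrals},
Duke Math. J. \textbf{55} (1987), 141--155.

\bibitem{CJ} Y. Chen and Z. Ji,
\emph{Weak type $(1,1)$ bounds for rough oscillatory singular integrals},
arXiv:2610.02789.

\bibitem{CL} Y. Chen and P. Lu,
\emph{Endpoint sparse bounds for oscillatory singular integrals with rough
kernels}, arXiv:2612.12959.

\bibitem{Christ} M. Christ,
\emph{Weak type $(1,1)$ bounds for rough operators},
Ann. of Math. (2) \textbf{128} (1988), 19--42.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou,
\emph{A sparse domination principle for rough singular integrals},
Anal. PDE \textbf{10} (2017), 1255--1284.

\bibitem{Gal} P. X. Gallagher, \emph{The large sieve},
Mathematika \textbf{14} (1967), 14--20.

\bibitem{HRT} T. Hyt\"onen, L. Roncal and O. Tapiola,
\emph{Quantitative weighted estimates for rough homogeneous singular integrals},
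Israel J. Math. \textbf{218} (2017), 133--164.

\bibitem{IKM} A. Iosevich, B. Krause and H. Mousavi,
\emph{An approach to endpoint problems in oscillatory singular integrals},
arXiv:2502.19302.

\bibitem{KL} B. Krause and M. T. Lacey,
\emph{Sparse bounds for maximally truncated oscillatory singular integrals},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 415--435;
arXiv:1701.05249.

\bibitem{Lacey} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound},
Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{Lai} X. Lai,
\emph{Weak $(1,1)$ estimate for maximal truncated rough singular integral
operator}, arXiv:2508.17737.

\bibitem{LN} A. K. Lerner and F. Nazarov,
\emph{Intuitive dyadic calculus: the basics},
Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{RS} F. Ricci and E. M. Stein,
\emph{Harmonic analysis on nilpotent groups and singular integrals. I.
Oscillatory integrals}, J. Funct. Anal. \textbf{73} (1987), 179--194.

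\bibitem{Shen} Z. Shen,
\emph{$L^p$ estimates for Schr\"odinger operators with certain potentials},
Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 513--546.

\bibitem{SW} E. M. Stein and S. Wainger,
\emph{Oscillatory integrals related to Carleson's theorem},
Math. Res. Lett. \textbf{8} (2001), 789--800.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals},
arXiv:2609.03751.

\end{thebibliography}

\end{document}
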